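\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organization}{Organization of the paper}

\numberwithin{equation}{section}

\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Product sets in groups of odd order]{How small can a product set be
in a group of odd order?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\mu_G(r,s)$ be the least cardinality of a product
set $AB$, where $A,B\seq G$ have $r$ and $s$ elements respectively. For groups
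of prime order this function is given by the Cauchy--Davenport theorem. It is
known for all abelian groups, but only for special families of non-abelian
ones.

We determine $\mu_G$ for every group of odd order and, more generally, for
every finite group whose centre has odd index. The answer is an explicit
recursion along chains of subgroups. One of its terms involves intersections
of conjugate subgroups, and an example shows that this term cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group of order $n$. The \emph{product set} of $A,B\seq G$
is $AB:=\{ab\colon a\in A,\ b\in B\}$, and for $r,s\in[1,n]$ we put
$$
\mu_G(r,s):=\min\{|AB|\colon A,B\seq G,\ |A|=r,\ |B|=s\}.
$$
A product set can be small because its factors are close to progressions, or
because they are close to unions of cosets. In an abelian group the two
effects combine freely. In general they interfere, since a subgroup need not
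be normalized by the ratio of a progression. Our aim is to find out exactly
what this interference costs.

It helps to put $A$, $B$, and the complement of $AB$ on an equal footing.
Following DeVos \cite{DV}, we call a triple $(A,B,C)$ of subsets of $G$ a
\emph{trio} if $1\notin ABC$. Empty sets are allowed, and a trio without them
is \emph{proper}. A triple of integers is \emph{realizable} in $G$ if it equals
$(|A|,|B|,|C|)$ for some trio. As $(A,B,C)$ is a trio exactly when $C$ avoids
$(AB)^{-1}$, we have
\begin{equation}\label{e:mu}
\mu_G(r,s)=n-\max\{t\colon (r,s,t)\text{ is realizable}\}.
\end{equation}
The \emph{excess} of a triple $(r,s,t)$ is $r+s+t-n$, and the excess of a trio
is that of its triple of sizes. Trios of positive excess are called
\emph{critical}.

We are concerned with the following questions.
\begin{itemize}
\item[\textbf{Q1.}] Which triples of positive excess are realizable in $G$?
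\item[\textbf{Q2.}] What is the value of $\mu_G(r,s)$?
\end{itemize}
For non-abelian groups the second question was taken up by Eliahou and
Kervaire \cite{EK1,EK2,EK3}. We answer both, for all values of the parameters,
whenever the centre $Z(G)$ has odd index (Theorems~\ref{t:triples}
and~\ref{t:mu}). This class contains all groups of odd order and all finite
abelian groups, and it is closed under taking subgroups.

\begin{remark}
We do not settle the case of arbitrary solvable groups. Non-central elements
of order two give rise to further critical trios, and
Theorem~\ref{t:triples} already fails for the dihedral group of order $14$;
see the end of Section~\ref{s:formula}.
\end{remark}

\begin{organization}
The results are stated in Section~\ref{s:results} and compared with earlier
work in Section~\ref{s:context}. Section~\ref{s:aux} prepares some tools. The
constructions are given in Section~\ref{s:constr}, critical trios are analysed
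in Sections~\ref{s:I} to~\ref{s:III}, and the main results are deduced in
Section~\ref{s:formula}.
\end{organization}

\begin{notation}
We write $[a,b]$ for the set of integers from $a$ to $b$, and also for its
image in $\Z_m:=\Z/m\Z$; such images are \emph{intervals}. Throughout, $n=|G|$,
and $h$ is the order of the subgroup called $H$. A triple $(r,s,t)$ is
\emph{dominated} by $(x,y,z)$ if $r\le x$, $s\le y$, and $t\le z$. Likewise,
inclusion of trios is understood entrywise. Finally,
$$
\delta(A,B):=|A|+|B|-|AB|,\qquad
f_d(r,s):=d\big(\lceil r/d\rceil+\lceil s/d\rceil-1\big).
$$
\end{notation}

\section{Summary of results}\label{s:results}

\subsection{Standard triples: definitions}

The \emph{standard triples} of a finite group $G$ are defined by induction on
its order. They are the permutations of the following triples.
\begin{itemize}
\item[(S1)] The triple $(n,n,0)$.
\item[(S2)] The triples $(2h,\,2h,\,n-4h+v)$, where $H\le G$, the element
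$x\in G$ does not normalize $H$, and $v=|H\cap xHx^{-1}|$.
\item[(S3)] The triples $h\cdot(i,j,l)+(r_0,s_0,t_0)$, where $H$ is a proper
subgroup of $G$, the triple $(r_0,s_0,t_0)$ is standard for $H$, and $i,j,l$
are non-negative integers with sum $[G:H]-1$. Here we require that $ijl=0$,
unless $H$ is normal in $G$ and $G/H$ is cyclic.
\end{itemize}
Thus a standard triple is written in a mixed radix system attached to a chain
$G=H_0>H_1>\dots>H_k$. Each link of the chain supplies three \emph{digits}
$i,j,l$, one of which must vanish if the link is not normal. The last subgroup
supplies a triple of the form (S1) or (S2).

An immediate induction shows that the excess $d$ of a standard triple $(x,y,z)$
is the order of a subgroup and divides $x$, $y$, and $z$. In particular,
\begin{equation}\label{e:fd}
n-z=x+y-d\ge f_d(r,s)\qquad\text{whenever $x\ge r$ and $y\ge s$.}
\end{equation}

\subsection{The minimum size of a product set: formulae}

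\begin{theorem}\label{t:triples}
Let $G$ be a finite group whose centre has odd index. A triple of non-negative
integers with positive excess is realizable in $G$ if and only if it is
dominated by a standard triple of $G$.
\end{theorem}

\begin{theorem}\label{t:mu}
Let $G$ be a finite group whose centre has odd index, and let $r,s\in[1,n]$.
Then
$$
\mu_G(r,s)=n-\max\{z\colon (x,y,z)\text{ is standard for }G,\
x\ge r,\ y\ge s\}.
$$
\end{theorem}

Once the subgroups of $G$ are known, it remains only to do arithmetic. Here is
a sample.

\begin{corollary}\label{c:frob}
Let $G=V\rtimes Q$ have odd order, where $V$ is elementary abelian and $Q$ is
a group of prime order $q\nmid|V|$ acting non-trivially and irreducibly on $V$.
Then $\mu_G(r,s)=\min_d f_d(r,s)$. The minimum is taken over $d=n$, over all
divisors $d$ of $|V|$, and, provided that
$$
\min\{r,s\}\le q\qquad\text{or}\qquad\lceil r/q\rceil+\lceil s/q\rceil=|V|,
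$$
also over $d=q$.
\end{corollary}

In these groups the triples (S2) never improve on the others, and one might
hope to discard them altogether. This is not possible.

\begin{example}\label{x:S2}
Let $G$ be the group of all maps $w\mapsto aw^\sigma+b$ of the field with
$17^3$ elements, where $a^{307}=1$ and $\sigma$ is a field automorphism. Then
$\mu_G(1842,1842)\le3681$, but no standard triple built from {\rm(S1)} and
{\rm(S3)} alone yields this bound.
\end{example}

\subsection{The structure of critical trios}\label{ss:structure}

A subset of $G$ is \emph{wide} if it is non-empty and lies in no coset of a
proper subgroup. A trio is wide if its three sets are.

A trio $(A,B,C)$ is \emph{cyclic} if there are an epimorphism
$\phi\colon G\to\Z_m$ with $m\ge2$, residues $a,b,c$ with sum $0$, and
non-negative integers $i,j,l$ with sum $m-1$, such that
$$
\phi(A)\seq a+[0,i],\qquad\phi(B)\seq b+[0,j],\qquad\phi(C)\seq c+[0,l].
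$$
It is \emph{exceptional} if, after a cyclic permutation, it is contained in a
trio $(A',B',C')$ where $A'$ is the union of two left cosets of a subgroup $H$,
the set $B'$ is the union of two right cosets of $H$, and $|C'|=n-4h+v$, with
$H$ and $v$ as in (S2).

\begin{proposition}\label{p:structure}
In a finite group whose centre has odd index, every wide critical trio is
cyclic or exceptional.
\end{proposition}

\section{Context and motivation}\label{s:context}

\noindent(i) \emph{Abelian groups.}\quad
The Cauchy--Davenport theorem says that
$\mu_{\Z_p}(r,s)=\min\{p,r+s-1\}$ for prime $p$. For elementary abelian
$2$-groups, Yuzvinsky \cite{Y} identified $\mu_G$ with the Hopf--Stiefel
function, which governs the classical obstruction to composing sums of
squares. Using Kneser's theorem \cite{Kn}, Eliahou, Kervaire, and Plagne
\cite{EKP} proved that $\mu_G(r,s)=\min_{d\mid n}f_d(r,s)$ for every abelian
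group of order $n$.

\smallskip\noindent(ii) \emph{Solvable groups.}\quad
For solvable $G$, Eliahou and Kervaire showed in \cite{EK1} that
$\mu_G(r,s)\le r+s-1$, and they obtained the estimates
$$
\min_{d\mid n}f_d(r,s)\le\mu_G(r,s)\le\min_{H\unlhd G}f_{|H|}(r,s);
$$
see \cite{EK3}, where dihedral groups are also treated. The two sides agree
for nilpotent groups, but not in general. Berchenko-Kogan \cite{BK} studied
non-abelian groups of order $pq$. The closest earlier work on $\mu_G$ is the
recent paper of Jimenez Ramos \cite{JR}, which treats metacyclic groups by a
recursive construction with trios. Theorem~\ref{t:mu} imposes no restriction
on the derived length or on the number of generators.

\smallskip\noindent(iii) \emph{Inverse theorems.}\quad
Kemperman \cite{Ke} described the critical pairs in abelian groups. In a long
preprint, DeVos \cite{DV} classified the maximal critical trios in arbitrary
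groups. The constructions behind (S3) are his beats and cyclic chords, and the
one behind (S2) is among his sporadic examples arising from graphs. In
substance, Proposition~\ref{p:structure} is a special case of his
classification, and we do not claim its content as new. What we add is the
resulting determination of $\mu_G$, the fact that (S2) is needed in it, and a
short proof of the proposition that does not rely on \cite{DV}.

Several ideas in that proof are borrowed. Uncrossing an extremal set with its
translates is the method of atoms of Mader \cite{M} and Hamidoune \cite{H}.
Filling cosets in an extremal counterexample (``purification'') comes from
\cite{DV} and from the proof of Kemperman's theorem by Boothby, DeVos, and
Montejano \cite{BDM}. The only deep result that we use is the theorem of Feit
and Thompson \cite{FT} that groups of odd order are solvable. It is needed
only to pass from Theorem~\ref{t:triples} to Theorem~\ref{t:mu}.

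\section{Auxiliary results}\label{s:aux}

In this section $G$ is any finite group. If $(A,B,C)$ is a trio and $g\in G$,
then so are
$$
(B,C,A),\qquad(A^{-1},C^{-1},B^{-1}),\qquad(Ag,g^{-1}B,C).
$$
We call these operations \emph{rotation}, \emph{reversal}, and
\emph{translation}; a translation may be made between any two cyclically
adjacent sets. They preserve the excess and the properties of being wide,
cyclic, and exceptional. It follows that the set of realizable triples is
closed under permutations. Of course, it is also closed under decreasing the
entries.

We often use the following pigeonhole fact. If $X\seq gH$ and $Y\seq Hg'$ are
non-empty, then $|XY|\ge\max\{|X|,|Y|\}$, and $XY=gHg'$ as soon as
$|X|+|Y|>h$. In particular, any two sets of a proper trio have at most $n$
elements in total.

The first lemma is due to Olson \cite{O}.

\begin{lemma}\label{l:olson}
If $A$ is wide, then every proper trio $(A,B,C)$ has excess at most $|A|/2$.
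\end{lemma}

\begin{proof}
Among the proper trios $(A,Y,Z)$ of largest excess $\delta$, take one with
$\min\{|Y|,|Z|\}$ least. After reversal and translation, $|Y|\le|Z|$ and
$1\in Y$. For $g\in Y$, the excesses of the trios
\begin{equation}\label{e:uncross}
(A,\ Y\cap Yg,\ Z\cup g^{-1}Z)\qquad\text{and}\qquad
(A,\ Y\cup Yg,\ Z\cap g^{-1}Z)
\end{equation}
add up to $2\delta$. The first trio is proper. So is the second, for otherwise
the first would have excess at least $\delta+|Z|-|Y|+1$. Hence both have
excess $\delta$, and minimality gives $Yg=Y$. Thus $Y$ is a proper subgroup,
and $|AY|\ge\max\{|A|,2|Y|\}\ge|A|/2+|Y|$. Therefore
$\delta\le\delta(A,Y)\le|A|/2$.
\end{proof}

We say that a proper subgroup $H$ \emph{fits $A$ on the right} if
$|AH|<|A|+h$, and \emph{on the left} if $|HA|<|A|+h$.

\begin{lemma}\label{l:beat}
Let $(A,B,C)$ be a critical trio with $1\in A$ and
$H:=\langle A\rangle\ne G$. Then
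\begin{itemize}
\item[(i)] $(|A|,|B|,|C|)$ is dominated by $h\cdot(0,j,l)+(r_0,s_0,t_0)$, where
$j+l=[G:H]-1$ and $(r_0,s_0,t_0)$ is realizable in $H$;
\item[(ii)] $H$ fits $B$ on the left and $C$ on the right.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ represent the right cosets of $H$, and put
$B_i:=Bg_i^{-1}\cap H$ and $C_i:=g_iC\cap H$. Each $(A,B_i,C_i)$ is a trio in
$H$, and criticality means that
$$
\sum_{i=1}^m\big(h-|B_i|-|C_i|\big)<|A|.
$$
All terms are non-negative. Since $A$ is wide in $H$, the term of a proper
trio is at least $|A|/2$, by Lemma~\ref{l:olson}. So we may assume that $B_i$
or $C_i$ is empty for each $i\ge2$. This gives (i), with
$(r_0,s_0,t_0)=(|A|,|B_1|,|C_1|)$. Moreover,
$$
|HB|-|B|=\sum_{B_i\ne\varnothing}(h-|B_i|)
<|A|+\sum_{B_i\ne\varnothing}|C_i|\le h,
$$
because the last sum is either zero or equal to $|C_1|$ with $(A,B_1,C_1)$
proper. The same argument applies to $C$.
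\end{proof}

\begin{lemma}\label{l:fill}
Suppose that $H$ fits $A$ on the right, and let $P$ be a right coset of $H$
meeting a set $B$. Then
$$
|AP\stm A(B\cap P)|\le|P\stm B|.
$$
Consequently, $\delta(A,B\cup P)\ge\delta(A,B)$ and
$\delta(A,HB)\ge\delta(A,B)$.
\end{lemma}

\begin{proof}
It suffices to show that $\delta(A,Y)\le\delta(A,H)$ for all non-empty
$Y\seq H$. Take a smallest $Y$ among those maximizing $\delta(A,Y)$; we may
assume that $1\in Y$. For $g\in Y$ we have
$$
\delta(A,Y\cap Yg)+\delta(A,Y\cup Yg)\ge2\delta(A,Y),
$$
so $Y\cap Yg$ is another maximizer, and $Yg=Y$. Thus $Y$ is a subgroup. Now
$|AH|-|AY|$ is a multiple of $|Y|$ smaller than $h$. It is therefore at most
$h-|Y|$, as required.
\end{proof}

Filling all cosets met by $B$ might turn the product set into the whole group.
The next lemma will be used to exclude this.

\begin{lemma}\label{l:cover}
Let $(A,B,C)$ be a wide critical trio with $|C|\ge|A|$. Suppose that $H$ fits
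$A$ on the right, that $|AH|=kh$, and that $AHB=G$. Then exactly $k-1$ right
cosets of $H$ miss $B$. Furthermore, more than $h$ elements of $G\stm AB$ lie
in $AP$ for exactly one right coset $P$ meeting $B$.
\end{lemma}

\begin{proof}
Put $D:=G\stm AB$, so that $|D|\ge|A|$, and let $e$ be the number of right
cosets missing $B$. Every $z\in G$ lies in $AP$ for exactly $k$ right cosets
$P$. Let $\nu(z)$ be the number of these that meet $B$; then
$\nu(z)\ge\max\{1,k-e\}$. Lemma~\ref{l:fill} gives
$\sum_{z\in D}\nu(z)\le|HB\stm B|$, whence
\begin{equation}\label{e:cover}
0<\delta(A,B)=|A|-eh+|D|-|HB\stm B|\le|A|-eh-\sum_{z\in D}(\nu(z)-1).
\end{equation}
Thus $e<k$. As $|D|\ge|A|$, some $z$ has $\nu(z)=1$, and so $e=k-1$. By
\eqref{e:cover}, fewer than $|A|-(k-1)h$ elements of $D$ have $\nu(z)\ge2$.
This leaves more than $(k-1)h\ge h$ elements with $\nu(z)=1$.
\end{proof}

\section{Constructions}\label{s:constr}

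From now on the centre of $G$ has odd index, unless we say otherwise.

Suppose that $x$ does not normalize $H\le G$, and put $v:=|H\cap xHx^{-1}|$.
We define a digraph on the right cosets of $H$ by assigning to each $z\in G$
the arc from $Hz$ to $Hx^{-1}z$. Each arc belongs to exactly $v$ elements,
which form a right coset of $H\cap xHx^{-1}$. Each vertex has $h/v$ outgoing
and $h/v$ incoming arcs, and $G$ acts transitively on the vertices and on the
arcs by right multiplication. Let $\Gamma(H,x)$ be the underlying graph. It is
connected if $\langle H,x\rangle=G$.

The next lemma is the only place in the proof of Theorem~\ref{t:triples} where
parity matters.

\begin{lemma}\label{l:graph}
We have $v\le h/3$, and no two arcs are opposite. Hence $\Gamma(H,x)$ is a
simple graph of degree $2h/v\ge6$, and $[G:H]\ge7$.
\end{lemma}

\begin{proof}
The subgroup $H\cap xHx^{-1}$ contains $H\cap Z(G)$, so its index in $H$ is odd.
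If two arcs were opposite, some $g\in G$ would swap the vertices $H$ and
$Hx^{-1}$. A suitable odd power of $g$ is central and still swaps them. Their
stabilizers $H$ and $xHx^{-1}$ would then coincide.
\end{proof}

\begin{lemma}\label{l:real}
Every standard triple of $G$ is realizable.
\end{lemma}

\begin{proof}
For (S1), take $(G,G,\varnothing)$. For (S2), take $A=H\cup xH$ and
$B=H\cup Hx^{-1}$. Then $AB=(H\cup xHx^{-1})\cup xH\cup Hx^{-1}$ has at most
$4h-v$ elements, and $4h-v<n$ by Lemma~\ref{l:graph}.

For (S3), induction provides a trio $(A_0,B_0,C_0)$ in $H$ with sizes
$(r_0,s_0,t_0)$. If $H$ is the kernel of an epimorphism $\phi\colon G\to\Z_m$,
adjoin $\phi^{-1}([1,i])$, $\phi^{-1}([1,j])$, and $\phi^{-1}([1,l])$ to its
three sets. If one of the digits vanishes, we may assume that $i=0$. Then
adjoin to $B_0$ any $j$ of the right cosets other than $H$, and to $C_0$ the
inverses of the remaining $l$. In either case, a relation $abc=1$ between
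elements of the new sets forces $a,b,c\in H$, which is impossible.
\end{proof}

For $H=\{1\}$, the following lemma recovers the bound $\mu_G(r,s)\le r+s-1$ of
\cite{EK1}.

\begin{lemma}\label{l:subnormal}
If $H$ is subnormal in $G$, then $\mu_G(r,s)\le f_h(r,s)$ for all
$r,s\in[1,n]$.
\end{lemma}

\begin{proof}
It suffices to show that every triple of multiples of $h$ in $[0,n]$ with sum
$n+h$ is dominated by a standard triple. We use induction on $n$. By (S1), we
may assume that the entries are positive, so that $H\ne G$. The group $G$ is
solvable by \cite{FT}; hence $H$ lies in a normal subgroup $N$ of prime index
$m$. Write the triple as $|N|\cdot(i,j,l)+(r_0,s_0,t_0)$ with
$r_0,s_0,t_0\in[h,|N|]$. Then $r_0+s_0+t_0$ equals $|N|+h$ or $2|N|+h$. In the
first case $i+j+l=m-1$, and we apply the induction hypothesis and (S3). In the
second case $i+j+l=m-2$, and the triple is dominated by
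$|N|\cdot(i,j,l+1)+(|N|,|N|,0)$.
\end{proof}

\section{Critical trios, I: Near-progressions}\label{s:I}

A non-empty set $A\seq G$ is a \emph{near-progression} if there is an
epimorphism $\phi\colon G\to\Z_m$, with $m\ge2$, such that $\phi(A)$ is an
interval and the kernel of $\phi$ fits $A$.

\begin{lemma}\label{l:cyclic}
Each set of a wide, critical, cyclic trio is a near-progression.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $A$. Translate so that $a=b=c=0$ in the
definition. Let $H:=\ker\phi$, and let $A_0,B_0,C_0$ be the intersections of
the three sets with $H$. Put $\eta:=|\phi^{-1}([1,i])\stm A|$. Criticality
gives $\eta<|A_0|+|B_0|+|C_0|-h$. If $A_0$ is empty, then $\eta<h$. Otherwise
$|B_0|+|C_0|\le h$, so $\eta<|A_0|$, and $A$ misses fewer than $h$ elements of
$\phi^{-1}([0,i])$. The claim follows in both cases.
\end{proof}

\begin{lemma}\label{l:prog}
Let $(A,B,C)$ be a wide critical trio, and let $A$ be a near-progression with
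respect to an epimorphism $\phi\colon G\to\Z_m$ with kernel $H$. If
$|C|\ge|A|$ or $AH=A$, then the trio is cyclic.
\end{lemma}

\begin{proof}
We may assume that $\phi(A)=[0,l]$ with $1\le l<m$. For $i\in[0,l]$ put
$\alpha_i:=|\phi^{-1}(i)\stm A|$. The sum $\alpha$ of these numbers is less
than $h$.

We first check that $AHB\ne G$. This is clear if $AH=A$, so suppose that
$|C|\ge|A|$ and $AHB=G$. Let $z$ be one of the elements counted in
Lemma~\ref{l:cover}, and put $w:=\phi(z)$. By that lemma,
$$
\Z_m\stm\phi(B)=w-([0,l]\stm\{i\})
$$
for some $i\in[0,l]$. As $w-i\in\phi(B)$, at most $\alpha_i$ elements of
$\phi^{-1}(w)$ lie outside $AB$. From $lh<|A|\le n/2$ we get $l<m/2$, so the
non-empty set $[0,l]\stm\{i\}$ is not invariant under any non-zero translation
of $\Z_m$. Thus $i$ determines $w$, and there are at most $\alpha<h$ elements
$z$. This contradicts Lemma~\ref{l:cover}.

By Lemma~\ref{l:fill} we have $\delta(A,HB)>0$; hence
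$|[0,l]+\phi(B)|\le|\phi(B)|+l$. A gap of length $g$ in $\phi(B)$ contains
$\min\{g,l\}$ elements of this sumset, and some gap is longer than $l$ because
$AHB\ne G$. So there is only one gap. We may therefore assume that
$\phi(B)=[0,t]$, where $t\ge1$ and $l+t\le m-2$. For $j\in[0,t]$ and
$w\in[0,l+t]$ put
$$
\beta_j:=|\phi^{-1}(j)\stm B|,\qquad\gamma_w:=|\phi^{-1}(w)\stm AB|,
$$
and denote the respective sums by $\beta$ and $\gamma$. Then
\begin{equation}\label{e:holes}
0<\delta(A,B)=h-\alpha-\beta+\gamma.
\end{equation}
The pigeonhole fact shows that
\begin{equation}\label{e:local}
\gamma_{i+j}\le\min\{\alpha_i,\beta_j\},\qquad\text{and}\qquad
\alpha_i+\beta_j\ge h\ \text{ if }\gamma_{i+j}>0.
\end{equation}

Suppose that $\gamma_w>0$ for some $w\in[1,l+t-1]$. Write $w=i+j+1$ with
$i\in[0,l-1]$ and $j\in[0,t-1]$. Lemma~\ref{l:fill} gives
$\gamma_{u}+\dots+\gamma_{u+l}\le\beta_u$ for every $u\in[0,t]$. When these
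inequalities are added, each term occurs at least once and $\gamma_w$ at least
twice. So $\gamma+\gamma_w\le\beta$, and
\begin{equation}\label{e:first}
\delta(A,B)\le h-\alpha-\gamma_w.
\end{equation}
On the other hand, \eqref{e:local} yields
$$
\gamma_u\le\begin{cases}
\beta_u&\text{for }u\in[0,j-1],\\
\alpha_{u-j}&\text{for }u\in[j,w-1],\\
\alpha_{u-j-1}&\text{for }u\in[w+1,l+j+1],\\
\beta_{u-l}&\text{for }u\in[l+j+2,l+t].
\end{cases}
$$
Hence $\gamma\le\gamma_w+\alpha+\beta-\beta_j-\beta_{j+1}$. Also,
$\beta_j+\beta_{j+1}\ge2h-\alpha_{i+1}-\alpha_i\ge2h-\alpha$, by
\eqref{e:local}. Substituting in \eqref{e:holes}, we obtain
$\delta(A,B)\le\alpha+\gamma_w-h$. Together with \eqref{e:first} this gives
$\delta(A,B)\le0$, a contradiction.

Thus $\gamma=\gamma_0+\gamma_{l+t}$. If both summands were positive, then
\eqref{e:local} would give $\gamma_0\le\alpha_0+\beta_0-h/2$ and
$\gamma_{l+t}\le\alpha_l+\beta_t-h/2$, contrary to \eqref{e:holes}. Replacing
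$\phi$ by $-\phi$ and translating if necessary, we may assume that
$\gamma_{l+t}=0$. Then $AB$ contains $\phi^{-1}([1,l+t])$, and so
$\phi(C)\seq[0,m-1-l-t]$.
\end{proof}

\section{Critical trios, II: Sets in two cosets}\label{s:II}

For a set $U$ of vertices in a graph, $\partial U$ denotes the number of edges
with exactly one end in $U$. The following lemma is a standard application of
atoms.

\begin{lemma}\label{l:cut}
Let $\Gamma$ be a finite, connected, edge-transitive simple graph, regular of
degree $d\ge6$. If $U$ and its complement have at least three vertices each,
then $\partial U\ge2d$.
\end{lemma}

\begin{proof}
Among all such sets take one with $\partial U$ least and, subject to this,
with $|U|$ least. It contains at most half of the vertices. Suppose that
$\partial U<2d$. Then $U$ contains an edge. Also $|U|\ge5$, since $3d-6$ and
$4d-12$ are at least $2d$.

Let $U'\ne U$ be the image of $U$ under an automorphism. We have
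$$
\partial(U\cap U')+\partial(U\cup U')\le2\,\partial U,\qquad
\partial(U\stm U')+\partial(U'\stm U)\le2\,\partial U.
$$
If $|U\cap U'|\ge3$, then at least three vertices lie outside $U\cup U'$, and
the first inequality contradicts the choice of $U$. Hence
$|U\stm U'|=|U'\stm U|\ge3$, and the second inequality forces $U\stm U'=U$. So
the images of $U$ are pairwise disjoint. Every edge lies inside one of them,
whence $\partial U=0$. This is impossible in a connected graph.
\end{proof}

\begin{lemma}\label{l:two}
Let $(A,B,C)$ be a wide critical trio. Suppose that $H$ fits $A$ on the right
and that $|AH|=2h$. If $|C|\ge|A|$ or $AH=A$, then the trio is cyclic or
exceptional.
\end{lemma}

\begin{proof}
After translation, $AH=H\cup xH$, and the numbers $a_0:=|A\cap H|$ and
$a_1:=|A\cap xH|$ satisfy $a_0\ge a_1$. We have $a_0+a_1>h$ and
$\langle H,x\rangle=G$. If $x$ normalizes $H$, then $A$ is a near-progression
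with kernel $H$, and Lemma~\ref{l:prog} applies. Assume therefore that it does
not, and consider the connected graph $\Gamma(H,x)$, of degree $d=2h/v$.

For a vertex $P$, the set $AP=P\cup xP$ consists of the elements whose arcs are
incident with $P$. Let $U$ be the set of vertices meeting $B$. Put
$\alpha:=2h-|A|$, and for $P\in U$ put
$$
\beta_P:=|P\stm B|,\qquad u_P:=|AP\stm A(B\cap P)|.
$$
Lemma~\ref{l:fill} and the pigeonhole fact show that
\begin{equation}\label{e:vertex}
u_P\le\min\{\alpha,\beta_P\};\qquad
\beta_P\ge a_1\ \text{ if }u_P>0;\qquad
\beta_P\ge a_0\ \text{ if }P\not\seq AB.
\end{equation}

\smallskip\noindent\emph{Assertion. We have $AHB\ne G$.}

Suppose otherwise; then $|C|\ge|A|$. Put $D:=G\stm AB$. By
Lemma~\ref{l:cover}, just one vertex $O$ lies outside $U$, and more than $h$
elements of $D$ have arcs incident with $O$. For $P\in U$, let $c_P$ count the
elements of $D$ whose arcs join $P$ and $O$, and let $w_P$ count those whose
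arcs join $P$ and another vertex of $U$. Then $c_P\le v$ and
$c_P+w_P\le u_P$. Hence the numbers $\tau_P:=2\beta_P-2c_P-w_P$ satisfy
$$
\tau_P\ge2\beta_P-u_P-c_P\ge\beta_P-c_P\ge0.
$$
Since $|D|=\sum_P(c_P+w_P/2)$, the equality in \eqref{e:cover} gives
$$
\sum_{P\in U}\tau_P<2(a_0+a_1-h).
$$

Only $h$ elements of $G$ have arcs leaving $O$. So some element of $D$ has an
arc from a vertex $P_0$ to $O$; in particular, $P_0\not\seq AB$. By
\eqref{e:vertex}, we have $\tau_{P_0}\ge2a_0-\alpha-v$, and therefore
$$
0\le\sum_{P\ne P_0}\tau_P<a_1-a_0+v.
$$
More than $h/v\ge3$ vertices have $c_P>0$, and each of them has
$\tau_P\ge a_1-v$. Thus $3(a_1-v)<a_1-a_0+v$ as well. We have shown that
$a_0-a_1<v$ and $a_0+2a_1<4v$. It follows that
$$
3(a_0+a_1)=(a_0-a_1)+2(a_0+2a_1)<9v\le3h,
$$
a contradiction. The assertion is proved.

\smallskip
There are $(d|U|+\partial U)/2$ edges meeting $U$, so
$|AHB|=h|U|+h\,\partial U/d$. By Lemma~\ref{l:fill},
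$$
0<\delta(A,HB)=2h-\alpha-h\,\partial U/d,
$$
and hence $\partial U<2d$. Now $|U|\ge2$ because $B$ is wide, and the
complement of $U$ contains an edge by the assertion. Lemma~\ref{l:cut} shows
that $U$ or its complement consists of two vertices, necessarily adjacent.
Thus $\partial U=2d-2$ and $\delta(A,HB)=v-\alpha$. In particular
$\alpha<v\le h/3$, and
$$
0<\delta(A,B)\le v-\alpha-\sum_{P\in U}(\beta_P-u_P).
$$
If some $u_P$ were positive, then \eqref{e:vertex} would give
$\beta_P-u_P\ge a_1-\alpha\ge h-2\alpha$, and the right-hand side would be at
most $v+\alpha-h<0$. Consequently $AB=AHB$, and $(AH,HB,C)$ is a trio.

If the complement of $U$ had only two vertices, $C^{-1}$ would lie in a coset
of $H\cap xHx^{-1}$. As $C$ is wide, we conclude that $|U|=2$ and
$|AHB|=4h-v$. So the trio is exceptional.
\end{proof}

\section{Critical trios, III: The general case}\label{s:III}

\begin{proof}[Proof of Proposition~\ref{p:structure}]
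Suppose that there are counterexamples. Choose one, $(A,B,C)$, whose excess
$\delta$ is largest and, subject to this, whose smallest set is as small as
possible. After rotation this set is $A$. Lemma~\ref{l:olson} gives
$3|A|\le n+\delta\le n+|A|/2$, so $|A|\le2n/5$.

By Lemma~\ref{l:prog}, the set $A$ is not a near-progression. Moreover,
\begin{equation}\label{e:small}
\text{every subgroup fitting $A$ on either side has order less than $|A|/2$.}
\end{equation}
Indeed, after reversal we may assume that the subgroup $H$ fits on the right.
If $h\ge|A|/2$, then $|AH|<3h$. So $|AH|=2h$, and Lemma~\ref{l:two} applies.

We also note a consequence of Lemma~\ref{l:beat}(ii), obtained by rotating and
by translating between $Y$ and $Z$.
\begin{itemize}
\item[$(*)$] Let $(A,Y,Z)$ be a proper critical trio. If $Y$ is not wide, then
a subgroup of order at least $|Y|$ fits $A$ on the right. If $Z$ is not wide,
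then a subgroup of order at least $|Z|$ fits $A$ on the left.
\end{itemize}

Let $\cF$ be the family of all wide trios $(A,Y,Z)$ of excess at least
$\delta$. It contains $(A,B,C)$.

\smallskip\noindent\emph{Step 1. Every member of $\cF$ is a counterexample. It
has excess $\delta$, is maximal under inclusion, and satisfies
$|Y|,|Z|\ge|A|$.}

No member is cyclic, by Lemma~\ref{l:cyclic}. In the definition of an
exceptional trio, $(A',B',C')$ has excess $v<h$. So in a critical exceptional
trio two of the sets have between $h+1$ and $2h$ elements and are fitted by
$H$. The third has more than $n-4h\ge3n/7$ elements, by Lemma~\ref{l:graph}.
In view of \eqref{e:small} and $|A|\le2n/5$, the set $A$ can play none of these
roles. Thus every member of $\cF$ is a counterexample, and so is every trio
containing one. The remaining claims follow from the choice of $(A,B,C)$.

\smallskip\noindent\emph{Step 2. If $H$ fits $A$ on the right, then $AH=A$. If
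it fits on the left, then $HA=A$.}

By reversal it suffices to prove the first claim. Take $(A,Y,Z)\in\cF$ with
$|Y|$ largest. Suppose that a right coset $P$ of $H$ meets $Y$ but is not
contained in it. Put $Z':=G\stm(A(Y\cup P))^{-1}$. By Lemma~\ref{l:fill} and
\eqref{e:small},
$$
|Z'|\ge|Z|-|P\stm Y|>|A|-h>|A|/2.
$$
So $(A,Y\cup P,Z')$ has excess at least $\delta$, and $Z'$ is wide by $(*)$ and
\eqref{e:small}. This contradicts the choice of $Y$. Hence $HY=Y$. Now
$(AH,Y,Z)$ is a trio, and Step~1 gives $AH=A$.

\smallskip
From here on, let $H:=\{g\colon Ag=A\}$ and $H':=\{g\colon gA=A\}$, and put
$h':=|H'|$. By \eqref{e:small} we have $|A|\ge3h$. By maximality, $HY=Y$ for
every member of $\cF$. By Step~2 and $(*)$, a critical trio $(A,Y,Z)$ with
$|Y|>h$ and $|Z|>h'$ is wide.

Choose $(A,Y,Z)\in\cF$ with $\min\{|Y|-h,\ |Z|-h'\}$ least. After reversal we
may assume that $|Y|-h\le|Z|-h'$.

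\smallskip\noindent\emph{Step 3. Two distinct right translates of $Y$ share at
most one right coset of $H$.}

Otherwise $h<|Y\cap Yg|<|Y|$ for some $g\in G$. Let $\delta_1$ and $\delta_2$
be the excesses of the two trios \eqref{e:uncross}, so that
$\delta_1+\delta_2=2\delta$. By the choice of $Y$, the first trio is not in
$\cF$; hence $\delta_1<\delta$. Then $\delta_2>\delta$, so by Step~1 the second
trio is not wide. It follows that $|Z\cap g^{-1}Z|\le h'$. But now
\begin{align*}
\delta_1-\delta&=\big(|Z|-|Z\cap g^{-1}Z|\big)-\big(|Y|-|Y\cap Yg|\big)\\
&>(|Z|-h')-(|Y|-h)\ge0,
\end{align*}
a contradiction.

\smallskip\noindent\emph{Step 4. The conclusion.}

Let $S:=\{g\colon Yg=Y\}$ and $\rho:=|Y|/|S|$. Each right coset of $H$ lies in
exactly $\rho$ of the distinct right translates of $Y$. The set $A^{-1}$
contains three right cosets of $H$, so by Step~3 it meets at least $3\rho-3$
translates. Since $Yg$ meets $A^{-1}$ precisely when $g^{-1}\in AY$, we obtain
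$$
(3\rho-3)|S|\le|AY|<|A|+|Y|\le2\rho|S|.
$$
Therefore $\rho\le2$, and as $Y$ is wide, $\rho=2$. So $YS=Y$ and
$|YS|=2|S|$. By Lemma~\ref{l:two} the trio $(Y,Z,A)$ is cyclic or exceptional,
contrary to Step~1.
\end{proof}

\section{The minimum size of a product set}\label{s:formula}

\begin{proof}[Proof of Theorem~\ref{t:triples}]
Sufficiency follows from Lemma~\ref{l:real}. For necessity, let $(A,B,C)$ be a
critical trio, and use induction on $n$. If one of the sets is empty, its
triple of sizes is dominated by a triple (S1). If the trio is exceptional, it
is dominated by a triple (S2).

In the remaining cases we claim that it is dominated by a triple
$h\cdot(i,j,l)+(r_0,s_0,t_0)$, where $H$ and the digits are as in (S3) and
$(r_0,s_0,t_0)$ is realizable in $H$. If one of the sets is not wide, this is
Lemma~\ref{l:beat}(i), applied after rotation and translation. Otherwise the
trio is cyclic, by Proposition~\ref{p:structure}. We then translate so that
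$a=b=c=0$, put $H:=\ker\phi$, and use the trio
$(A\cap H,B\cap H,C\cap H)$.

Since $h(i+j+l)=n-h$, the triple $(r_0,s_0,t_0)$ has positive excess in $H$. By
induction it is dominated by a standard triple of $H$, and (S3) completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mu}]
The triple $(r,s,n-\mu_G(r,s))$ is realizable. By Lemma~\ref{l:subnormal} with
$H=\{1\}$, its excess is positive, so it is dominated by a standard triple.
The opposite inequality follows from \eqref{e:mu} and Lemma~\ref{l:real}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:frob}]
The proper subgroups of $G$ are the subgroups of $V$, which are subnormal, and
the conjugates of $Q$, which are maximal and not normal. By
Lemma~\ref{l:subnormal}, $\mu_G(r,s)\le f_d(r,s)$ if $d=n$ or $d$ divides
$|V|$. By \eqref{e:fd}, standard triples with such an excess $d$ give nothing
better.

The only other possible excess is $q$. It arises from a chain consisting of
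$G$ and a conjugate of $Q$, ending with (S1). The resulting triples without a
zero entry are exactly the triples $q\cdot(a,b,c)$ with $a+b+c=|V|+1$ and
$\min\{a,b,c\}=1$. Those with $a=1$ or $b=1$ contribute $f_q(r,s)$ when
$\min\{r,s\}\le q$. Those with $c=1$ contribute $n-q$ when
$\lceil r/q\rceil+\lceil s/q\rceil\le|V|$. In the case of equality this value
is $f_q(r,s)$, and otherwise it exceeds $f_1(r,s)$. Triples with a zero entry
can contribute only $n$.
\end{proof}

\begin{proof}[Explanation of Example~\ref{x:S2}]
Here $n=3\cdot17^3\cdot307$. The stabilizers of the field elements $0$ and $1$
are conjugate, have order $921$, and meet in a group of order $3$. So (S2)
gives the triple $(1842,1842,n-3681)$.

Suppose that a standard triple $(x,y,z)$ with $x,y\ge1842$ and $n-z\le3681$
comes from a chain $G=H_0>\dots>H_k$ ending with (S1). Its excess is
$d=|H_k|$. The divisors of $n$ below $17^3=4913$ give the following values:
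$$
\begin{array}{c|cccccccc}
d&1&3&17&51&289&307&867&921\\ \hline
f_d(1842,1842)&3683&3681&3689&3723&3757&3377&4335&2763
\end{array}
$$
By \eqref{e:fd} we have $d\in\{3,307,921\}$. As $d$ divides $1842$ and
$x+y-d\le3681$, it follows that $x=y=1842$.

Let $H_i$ be the first term of order at most $921$. The preceding terms have
order at least $4913$, so the standard triple used for $H_{i-1}$ is
$(1842,1842,z')$ with $z'\ge4913-3681>921$. No digit of the link
$H_{i-1}>H_i$ can vanish, and hence $H_i$ is normal in $H_{i-1}$.

Let $V$ be the group of translations. Elements of order $307$ act irreducibly
on $V$, so every subgroup of order at least $4913$ contains $V$. The group
$H_i$ contains an element $g$ of order $3$ or $307$, and therefore contains
$[V,g]$. This forces $g$ to have order $3$, with $|[V,g]|=289$, $|H_i|=867$,
and $d=3$. The standard triple used for $H_i$ is then $(108,108,654)$. As
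$3\nmid16$, the element $g$ acts irreducibly on $[V,g]$. So $H_{i+1}$ has order
$3$ and is not normal in $H_i$. Yet no digit of the link $H_i>H_{i+1}$
vanishes, a contradiction.
\end{proof}

Finally, the hypothesis on the centre cannot simply be dropped. In the
dihedral group of order $14$, let $H$ have order $2$ and let $g$ have order
$7$. Then $(H\cup gH)(H\cup Hg)$ has six elements, so $(4,4,8)$ is realizable.
A standard triple dominating it would have excess $2$, $7$, or $14$. The last
two values are excluded by \eqref{e:fd}, and a standard triple of excess $2$
has an entry at most $2$.

\end{document}
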